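\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\nin}{\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\C}{{\mathbf C}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\df}{{\rm d}f}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\DR}{{\rm DR}}
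\newcommand{\Sg}{{\rm Sing}\,}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\begin{document}
\title[Singular complete intersections]
{Theorems of Griffiths and Steenbrink\\ for singular complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $Z$ be a complete intersection of codimension $r$ in projective space whose singularities are ordinary double points. We express every graded quotient of the Hodge filtration on its primitive middle homology by means of the Jacobian ideal, the ideal of the nodes, and the symbolic square of the latter. The formula with higher symbolic powers, which goes back to a conjecture of Wotzlaw on hypersurfaces, holds for all such $Z$ if and only if $r\les2$. The first result is a special case of a formula, valid in all degrees, for the Milnor cohomology of an ample hypersurface with isolated weighted homogeneous singularities in a smooth projective toric variety. For ordinary double points and large degree we also allow any smooth projective ambient variety. An example shows that this last extension fails for weighted homogeneous singularities.
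\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $Z\subset\PP^{e+r}$ be a complete intersection of dimension $e\ges1$, cut out by homogeneous polynomials $f_1,\dots,f_r$ of degrees $d_1,\dots,d_r\ges2$. Set
$$\begin{gathered}S:=\C[x_0,\dots,x_{e+r},y_1,\dots,y_r],\q f:=\textstyle\sum_iy_if_i,\\
n:=e+2r-1,\q\kappa:=\textstyle\sum_id_i-e-r-1.\end{gathered}$$
We grade $S$ by $\deg x_j=(0,1)$ and $\deg y_i=(1,-d_i)$. Let $J\subset S$ be the ideal generated by all the partial derivatives of $f$. We study the spaces
$$G_b:=\Gr_F^{e+r-b}H^n(\PP^{e+r}\setminus Z,\C)\q(b\in\Z).$$
The space $G_b$ is dual to $\Gr_F^b$ of the cokernel of $H^e(\PP^{e+r},\C)\to H^e(Z,\C)$. For smooth $Z$ one has $G_b\cong(S/J)_{b,\kappa}$. This is due to Griffiths \cite{Gri} for $r=1$; see \cite{Te}, \cite{Ko}, \cite{Di2} for general $r$.
\sk
The polynomial $f$ defines a hypersurface $Y$ in the $n$-dimensional projective bundle $X=\PP(\bigoplus_i\OO(d_i))$. We call a variety {\it nodal} if all its singular points are ordinary double points. If $Z$ is nodal, then so is $Y$, see (1.6). Let $I^{(c)}\subset S$ be the ideal generated by the homogeneous elements vanishing to order at least $c$ at each node of $Y$. We write $I=I^{(1)}$, and $I^{(c)}=S$ for $c\les0$. Consider the formula
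$$G_b\cong\bigl(I^{(a)}/I^{(a-1)}J\bigr)_{b,\kappa}\q\hbox{with}\q a=a(b):=b-\bigl[\tfrac{e-1}{2}\bigr].\leqno({\rm W})$$
For $r=1$ this is the symbolic power version \cite[Conjecture~2]{DS2} of a conjecture of Wotzlaw \cite{Wo}. In that case it was proved in \cite{DSW} for $a\les1$, and for $a\ges2$ under a condition on the position of the nodes. Dimca and Saito \cite[Theorem~8]{DS2} then proved it unless $n$ is odd and $[n/2]<b<[n/2]+[d_1/2]$. See \cite{KT} for a recent application to one-nodal hypersurfaces. For $r\ges2$, the closest results we know concern the defect and the Hodge numbers of nodal threefolds \cite{Cy}, \cite{Kl}.
\sk
We show that (W) holds without exception once the exponent is cut off at 2.
\ms\nin
{\bf Theorem~1.} {\it For every nodal complete intersection $Z$ and every $b\in\Z$ we have}
$$G_b\cong\begin{cases}(S/J)_{b,\kappa}&\hbox{if }\,a(b)\les0,\\
(I/J)_{b,\kappa}&\hbox{if }\,a(b)=1,\\
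(I^{(2)}/IJ)_{b,\kappa}&\hbox{if }\,a(b)\ges2.\end{cases}$$
\sk
The next theorem determines the codimensions in which the cut-off is needed.
\ms\nin
{\bf Theorem~2.} {\it Let $Z$ be nodal. Formula {\rm(W)} holds for all $b$ in each of the following cases$\,:$
\sk\nin
{\rm(i)} $r\les2$.
\sk\nin
{\rm(ii)} The $\ddd f_i$ with $d_i<\max_jd_j$ are linearly independent at each node of $Z$. This includes the case $d_1=\dots=d_r$.
\sk\nin
For every $r\ges3$ there is a nodal $Z$ of codimension $r$ for which the two sides of {\rm(W)} have different dimensions when $a(b)=3$.}
\ms
For $r=1$ this covers the range excluded in \cite[Theorem~8]{DS2}. The main difficulty, however, appears when the degrees are unequal. The arguments for hypersurfaces rest on the vanishing theorem \cite[Proposition~2.2]{DS1} for the Hodge filtration on $\OO_X(*Y)$. Its toric version \cite{Du} requires additional positivity, and the vanishing can fail for our $Y\subset X$, see (2.8).
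\sk
Theorem~1 follows from a generalization of Steenbrink's theorem \cite{St}. Let now $X$ be any smooth complex projective variety of dimension $n\ges2$, let $A$ be an ample line bundle, and let $f\in\Gamma(X,A^d)$ define a reduced divisor $Y$. Set $U=X\setminus Y$. We view $f$ as a function on the total space of $A^{-1}$, so that the Milnor fiber $f^{-1}(1)$ is an \'etale $\mu_d$-covering of $U$. For an integer $k\ges1$ write
$$\al:=k/d=q+\beta\q(q\in\N,\ 0<\beta\les1),\q p:=n-q=[n+1-\al].$$
Let $H_k\subset H^n(f^{-1}(1),\C)$ be the subspace on which the pull-back by $\zeta\in\mu_d$ is the multiplication by $\zeta^k$. This is the $\exp(-2\pi ik/d)$-eigenspace of the monodromy in the convention of \cite{DS2}, and $H_k=H^n(U,\C)$ if $d$ divides $k$. We will use the condition
$$\hbox{the singularities of $Y$ are isolated and weighted homogeneous.}\leqno({\rm WH})$$
Under (WH) we choose at each singular point analytic coordinates $z_i$, of weights $w_i>0$, in which $Y$ is defined by a weighted homogeneous polynomial $h$ of weight~1. Let $\Jc=(\dd h/\dd z_1,\dots,\dd h/\dd z_n)$, and let $\OO^{\ges\al}$ be the ideal generated by the monomials $\prod_iz_i^{\nu_i}$ with $\sum_i(\nu_i+1)w_i\ges\al$. Define ideal sheaves, trivial outside $\Sg Y$, by
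$$\Ic_\al:=\OO^{\ges\al}+\Jc,\q\Ic'_\al:=\OO^{\ges\al}+\Ic_{\al-1}\Jc.$$
If $X$ is toric, they determine graded ideals $I_\al$, $I'_\al$ of the Cox ring $S$ of $X$, and $J\subset S$ again denotes the Jacobian ideal of $f$, see (1.5).
\ms\nin
{\bf Theorem~3.} {\it Assume that $X$ is toric and that {\rm(WH)} holds. Then for every $k\ges1$}
$$\Gr_F^pH_k\cong\bigl(I'_\al/I_{\al-1}J\bigr)_{kA+K_X}.$$
\sk
For nodal $Y\subset\PP^n$, the part $k/d\les n/2$ of this statement is the isomorphism of \cite[Theorem~2]{DS2}. By (1.6), Theorem~3 applies to all complete intersections with isolated weighted homogeneous hypersurface singularities, for instance simple ones. See \cite{Ra} for earlier defect formulas for threefolds with simple singularities.
\sk
For nodal $Y$ we can leave the toric setting, as Green \cite{Gre} did for smooth $Y$. Let $\Ic$ be the reduced ideal of $\Sg Y$, with $\Ic^c=\OO_X$ for $c\les0$. Let $\Tc$ be the sheaf of differential operators of order at most one on $A^d$. Set
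$$W_k^{(c)}:=\Gamma(X,\Ic^c\om_X\otimes A^k)\big/\bigl\{\theta f\bigm|\theta\in\Gamma(X,\Ic^{c-1}\Tc\otimes\om_X\otimes A^{k-d})\bigr\},$$
where the denominator is taken to be zero if $k\les d$.
\ms\nin
{\bf Theorem~4.} {\it Let $V$ be a smooth projective variety with an ample line bundle $\OO_V(1)$, and let $\Gc$ be a vector bundle on $V$ of rank $r$, where $0<r<\dim V$. There is an integer $l_0$, depending only on these data, with the following property. Let $l\ges l_0$, and let $f$ be a section of $\Gc(l)$ whose zero scheme $Z$ has codimension $r$ and is nodal. Set $X=\PP(\Gc(l))$, $A=\OO_X(1)$, $d=1$, and $n=\dim X$. Then}
$$\Gr_F^{n-q}H^n(V\setminus Z,\C)\cong W_{q+1}^{(q-[n/2]+1)}\q(0\les q\les n).$$
\sk
There is no condition here on the number or the position of the nodes. Theorems~3 and 4 cannot be merged: on the Fermat quartic surface, the intrinsic form of Theorem~3 fails for curves of arbitrarily large degree, see (2.10).
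\sk
The proofs use two descriptions of the Hodge filtration itself. A section $g$ of $\om_X\otimes A^k$ defines a class $[g/f^\al]\in H_k$, and these classes form the pole order filtration $P^pH_k$. Griffiths' vanishing condition is
$$H^i(X,\Om_X^j\otimes A^{k-ld})=0\q(i>0,\ j\ges0,\ 0\les l\les q).\leqno({\rm G}_k)$$
It always holds if $X$ is toric \cite[Theorem~7.1]{BC}.
\ms\nin
{\bf Theorem~5.} {\it Assume {\rm(WH)} and $({\rm G}_k)$. Then $H^1(X,\Ic_\al\om_X\otimes A^k)=0$, and $F^pH_k$ consists of the classes $[g/f^\al]$ with $g\in\Gamma(X,\Ic_\al\om_X\otimes A^k)$. In particular, $P^{p+1}\subset F^p\subset P^p$ on $H_k$.}
\ms\nin
{\bf Theorem~6.} {\it Assume that $X$ is toric, and let $Y$ have arbitrary singularities. Let $\Fc_\al$ be the Hodge ideal defined in $(1.2)$. Then $F^pH_k$ consists of the classes $[g/f^\al]$ with $g\in\Gamma(X,\Fc_\al\om_X\otimes A^k)$.}
\ms
For $X=\PP^n$, Theorem~5 is closely related to the $E_2$-degeneration of the pole order spectral sequence (\cite{DS2}, \cite{Sa3}), and Theorem~6 with $\al\in\Z$ is \cite[Corollary~2.3]{DS1}. Theorem~6 is our substitute for the missing vanishing theorem. We prove it by compactifying the affine space ${\rm Spec}\,S$ to a projective space, where vanishing does hold, and taking invariants under the torus.
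\sk
We do not know whether $({\rm G}_k)$ alone implies the cut-off formula for nodal $Y$ in an arbitrary $X$. The version of (W) with ordinary powers is not considered here.
\sk
Section~1 fixes the notation and contains the local calculation. Section~2 contains the proofs and the two counterexamples.

\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
Throughout this section $X,A,f,Y,U$ and $k,\al,q,\beta,p$ are as in the paragraph preceding Theorem~3.
\ms\nin
{\bf 1.1.~Forms on the cone.} Let $\widehat X$ be the complement of the zero section in the total space of $A^{-1}$. We identify $\Tc$ with the sheaf on $X$ of vector fields of degree 0 on $\widehat X$. There is an exact sequence
$$0\to\OO_X\,\xi\to\Tc\to T_X\to0,\leqno(1.1.1)$$
where $\xi$ is the Euler field, normalized by $\xi f=f$. The sheaf of $(n+1-i)$-forms of degree $k$ on $\widehat X$ is $\bigwedge^i\Tc\otimes\om_X\otimes A^k$, and $\df\wedge$ is, up to sign, the Koszul differential of $\theta\mapsto\theta f$. Set $\Ec_k:=\Tc\otimes\om_X\otimes A^k$. For an ideal sheaf $\mathcal K$ we write
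$$R_k(\mathcal K):=\Gamma(X,\mathcal K\,\om_X\otimes A^k),\q E_k(\mathcal K):=\Gamma(X,\mathcal K\,\Ec_k),$$
and we omit $\mathcal K$ if it is $\OO_X$. By convention these spaces are zero for $k\les0$.
\sk
Assume $\al>1$. In a local trivialization of $A$ we have $f=th$, where $t$ is the $d$th power of the fiber coordinate and $h$ is an equation of $Y$. We denote the form $t^\al\frac{\ddd t}{t}\wedge g$, with $g\in\Om_X^n$, simply by $g$. We write a local section of $\Ec_{k-d}$ as
$$\eta=(v,u):=t^{\al-1}\bigl(v-\tfrac{\ddd t}{t}\wedge u\bigr)\q(v\in\Om_X^n,\ u\in\Om_X^{n-1}).$$
Then
$$\df\wedge\eta=hv+\ddd h\wedge u,\q\ddd\eta=(\al-1)v+\ddd u.\leqno(1.1.2)$$
For $g\in R_{k-d}$, the global form $\iota_\xi g=(g,0)\in E_{k-d}$ satisfies
$$\df\wedge\iota_\xi g=fg,\q\ddd(\iota_\xi g)=(\al-1)g.\leqno(1.1.3)$$
In particular $\eta-\iota_\xi\ddd\eta/(\al-1)$ is closed for every $\eta\in E_{k-d}$.
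\ms\nin
{\bf 1.2.~Hodge and pole order filtrations.} Consider the direct image of the constant Hodge module under $f^{-1}(1)\to X$, see \cite{Sa1}. Its underlying filtered left $\Dc_X$-module decomposes under $\mu_d$. The summand corresponding to $H_k$ is $\Mc=A^{d\beta}(*Y)$, which is locally $\OO_X[h^{-1}]h^{-\beta}$. Set $P_i\Mc=\OO_Xh^{-i-\beta}$ for $i\ges0$, and $P_i\Mc=0$ for $i<0$. We have $F_i\Mc\subset P_i\Mc$, with equality outside $\Sg Y$, see \cite{MP1}. The Hodge ideal $\Fc_\al$ is defined by
$$F_q\Mc=\Fc_\al\,h^{-\al}.$$
\sk
We place the de Rham complex $\DR(\Mc)$ in degrees $0,\dots,n$. Let $F^p\subset P^p$ be its subcomplexes with terms $\Om_X^j\otimes F_{j-p}\Mc$ and $\Om_X^j\otimes P_{j-p}\Mc$. By the strictness of direct images \cite{Sa1}, the maps $\HH^j(X,F^p)\to\HH^j(X,\DR(\Mc))$ are injective, and their images give the Hodge filtration. Since $f^{-1}(1)$ is affine, we obtain
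$$F^pH_k=\HH^n(X,F^p)\hookrightarrow\HH^n(X,P^p),\q\HH^{n+1}(X,F^p)=0.\leqno(1.2.1)$$
\sk
For $\al>1$, the map $\eta=(v,u)\mapsto u$ is a bijection from the closed sections of $\Ec_{k-d}$ to the sections of $\Om_X^{n-1}\otimes A^{k-d}$. For closed $\eta$, formula (1.1.2) gives
$$\ddd(uh^{1-\al})=(1-\al)(\df\wedge\eta)\,h^{-\al}.\leqno(1.2.2)$$
Under $({\rm G}_k)$ the terms of $P^p$ have no higher cohomology. Hence, for any $\al>0$,
$$\HH^n(X,P^p)=R_k/B_k,\q B_k:=\{\df\wedge\eta\mid\eta\in E_{k-d},\ \ddd\eta=0\}.\leqno(1.2.3)$$
The inclusion $P^{p+1}\subset P^p$ induces the multiplication by $f$.
\ms\nin
{\bf 1.3.~Weighted homogeneous singularities.} Assume (WH), and fix $y\in\Sg Y$. We work with analytic germs at $y$; this is harmless because all the quotients considered have finite length. We trivialize $A$ so that $h$ is the chosen weighted homogeneous polynomial. Note that $h\in\Jc$. Write $\Om:=\Om_{X,y}^n$, $\Om^{\ges\al}:=\OO^{\ges\al}\Om$, and $\Ec:=\Ec_{k-d,y}$.
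\sk
We use the formula
$$F_q\Mc=\textstyle\sum_{i=0}^qF_{q-i}\Dc_X\cdot\bigl(\OO^{\ges i+\beta}h^{-i-\beta}\bigr).$$
It is due to Saito \cite[Theorem~0.7]{Sa2} for $\beta=1$ and to Zhang \cite[Theorem~A]{Zh} in general, the latter using \cite{MP2}. For $\al\les1$ it gives $\Fc_\al=\OO^{\ges\al}$, which equals $\Ic_\al$ and $\Ic'_\al$ because $\Jc\subset\OO^{\ges1}$. For $\al>1$ it gives
$$\begin{aligned}\Fc_\al\Om={}&\Om^{\ges\al}+h\Fc_{\al-1}\Om\\
&+\bigl\{h\,\ddd u-(\al-1)\ddd h\wedge u\bigm|u\in\Fc_{\al-1}\Om_{X,y}^{n-1}\bigr\}.\end{aligned}\leqno(1.3.1)$$
In particular $\OO^{\ges\al}\subset\Fc_\al\subset\Ic_\al$.
\sk
Suppose that $y$ is a node, with maximal ideal $\mm$. We then take all weights equal to $1/2$, so that $\OO^{\ges\al}=\mm^{\lceil2\al-n\rceil}$ and $\Jc=\mm$. With $a:=\lceil\al-n/2\rceil$ we get
$$\Ic_\al=\mm^{\min(a,1)},\q\Ic'_\al=\mm^{\min(a,2)},\q\Fc_\al\subset\mm^a.\leqno(1.3.2)$$
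The last inclusion follows from (1.3.1) by induction on $q$.
\ms\nin
{\bf 1.4.~Lemma.} {\it In the notation of $(1.3)$, assume $\al>1$.
\sk\nin
{\rm(i)} We have $\Ic_\al\Om=\Om^{\ges\al}+\{\df\wedge\eta\mid\eta\in\Ec,\ \ddd\eta=0\}$.
\sk\nin
{\rm(ii)} Let $\eta\in\Ec$ satisfy $\df\wedge\eta\in\Om^{\ges\al}$. Then $\ddd\eta\in\Ic_{\al-1}\Om$ if and only if $\eta\in\Ic_{\al-1}\Ec$.}
\ms\nin
{\it Proof.} We use the local Euler field, as in \cite[Chapter~6]{Di1}. Give $z_i$ and $\ddd z_i$ the weight $w_i$, and say that $(v,u)$ has weight $\mu$ if $v$ and $u$ do. By (1.1.2), $\ddd$ preserves the weight and $\df\wedge$ raises it by 1. If all terms of $\eta$ have weight at least $\al-1$, then
$$\eta\in\OO^{\ges\al-1}\Ec,\q\ddd\eta\in\Om^{\ges\al-1},\q\df\wedge\eta\in\Om^{\ges\al}.$$
All the ideals involved are weighted homogeneous. So it suffices to treat forms $\eta$ of a single weight $\mu<\al-1$.
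\sk
Let $\iota$ be the contraction with $\sum_iw_iz_i\dd_{z_i}$. For $v\in\Om$ of weight $\mu$ set $\sigma(v):=(v,-\iota v)$. Since $\ddd h\wedge\iota v=hv$ and $\ddd\iota v=\mu v$, we have
$$\df\wedge\sigma(v)=0,\q\ddd\sigma(v)=(\al-1-\mu)v.$$
Thus $\eta-\sigma(\ddd\eta)/(\al-1-\mu)$ is closed and has the same image under $\df\wedge$ as $\eta$. Since $\df\wedge\Ec=\Jc\Om$, this proves (i).
\sk
In (ii) we have $\df\wedge\eta=0$, because this form has weight less than $\al$. The partial derivatives of $h$ form a regular sequence, so $\eta=\sigma(v)+(0,\ddd h\wedge u')$ for some $(n-2)$-form $u'$. Then $\ddd\eta=(\al-1-\mu)v-\ddd h\wedge\ddd u'$. Each of the two conditions in (ii) is therefore equivalent to $v\in\Jc\Om$. \qed
\ms\nin
{\bf 1.5.~Toric varieties.} Let $X$ be toric, with invariant prime divisors $D_1,\dots,D_N$, and put $\rho=N-n$. The Cox ring $S=\C[x_1,\dots,x_N]$ is graded by ${\rm Pic}\,X$, with $S_L=\Gamma(X,L)$, and $K_X=-\sum_iD_i$, see \cite{Co}. An ideal sheaf $\mathcal K$ determines the ideal $\bigoplus_L\Gamma(X,\mathcal K\otimes L)$ of $S$. There is a principal bundle $\pi:\widetilde X\to X$ under the torus $T=(\C^*)^\rho$, with $\widetilde X$ open in $\C^N$. The bundle $\widehat X$ is associated with $\widetilde X$ by a nontrivial character of $T$. Taking invariant vector fields, we get an exact sequence of vector bundles
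$$0\to\OO_X^{\rho-1}\to\textstyle\bigoplus_i\OO_X(D_i)\,\dd_{x_i}\to\Tc\to0.\leqno(1.5.1)$$
\ms\nin
{\bf 1.6.~The Cayley trick.} Let $V$ be smooth, and let $Z\subset V$ be the zero scheme, of codimension $r$, of a section of a vector bundle of rank $r$. Let $X$ be the bundle of rank one quotients. The section defines $f\in\Gamma(X,\OO_X(1))$, given locally by $\sum_iy_if_i$. The projection $U\to V\setminus Z$ is a bundle of affine spaces, so $H^n(U)=H^n(V\setminus Z)$ as mixed Hodge structures.
\sk
The singular points of $Y$ are the points over $Z$ at which $\sum_iy_i\,\ddd f_i=0$. Suppose that $Z$ has an isolated hypersurface singularity $\{h'=0\}$. In suitable coordinates and a suitable frame, the section is $(h',z_2,\dots,z_r)$, with $h'$ independent of $z_2,\dots,z_r$. So $Y$ has exactly one singular point over it, with local equation $h'+\sum_{i\ges2}y_iz_i$. This is a node, or is weighted homogeneous, if the same is true of $h'$.
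\sk
In the situation of Theorems~1 and 2, $X$ is toric. We take $A=\OO_X(1)$, which is ample, and $d=1$. Then $kA+K_X$ has degree $(k-r,\kappa)$. For $k=b+r\ges1$ we get
$$R_k=S_{b,\kappa},\q\Gr_F^pH_k=G_b,\q\lceil\al-n/2\rceil=a(b).\leqno(1.6.1)$$
For $b+r\les0$, both $G_b$ and $S_{b,\kappa}$ vanish. If $r\ges2$, the ring $S$ of the introduction is the Cox ring of $X$. If $r=1$, one passes to the Cox ring by setting $y_1=1$. This does not change the quotients in Theorems~1 and 2, because $f_1$ lies in its own Jacobian ideal.

\bs\bs
\centerline{\bf 2. Proofs of the main theorems}
\bs\nin
We begin with the two descriptions of the Hodge filtration, and then pass to its graded quotients.
\ms\nin
{\bf 2.1.~Proof of Theorem~5.} The complex $P^p/F^p$ is supported on the finite set $\Sg Y$. By (1.2.2), Lemma~(1.4)(i), and the inclusions $\OO^{\ges\al}\subset\Fc_\al\subset\Ic_\al$, we have
$$\HH^n(X,P^p/F^p)=\textstyle\bigoplus_{y\in\Sg Y}\Om_{X,y}^n/\Ic_\al\Om_{X,y}^n.$$
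For $\al\les1$ this holds because $\Fc_\al=\Ic_\al$. So (1.2.1) and (1.2.3) give an exact sequence
$$0\to F^pH_k\to R_k/B_k\to\textstyle\bigoplus_y\Om_{X,y}^n/\Ic_\al\Om_{X,y}^n\to0.\leqno(2.1.1)$$
Exactness on the right gives the vanishing of $H^1$, since $H^1(X,\om_X\otimes A^k)=0$. The rest of the sequence gives
$$F^pH_k=R_k(\Ic_\al)/B_k.\leqno(2.1.2)$$
Finally $P^{p+1}H_k$ is the image of $fR_{k-d}$, and $fR_{k-d}\subset R_k(\Ic_\al)$ because $h\in\Jc$. \qed
\ms\nin
{\bf 2.2.~Proof of Theorem~6.} The classes in question lie in $F^pH_k$ by (1.2). For the converse we use the notation of (1.5). The open subset $\widetilde U:=\pi^{-1}(U)$ of $\C^N\subset\PP^N$ is affine. Let $\widetilde U'\to\widetilde U$ be the pull-back of the covering $f^{-1}(1)\to U$. The map $\widetilde U'\to f^{-1}(1)$ is a composition of $\rho$ principal $\C^*$-bundles with affine bases. Their Gysin sequences give an isomorphism of mixed Hodge structures
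$$H^N(\widetilde U')\cong H^n(f^{-1}(1))(-\rho).\leqno(2.2.1)$$
On $T$-invariant forms of top degree it is given, up to a nonzero constant, by the contraction with a basis of the Lie algebra of $T$.
\sk
Let $(\Nc,F)$ be the filtered $\Dc$-module on $\PP^N$ obtained from $\widetilde U'\to\PP^N$ in the same way as $(\Mc,F)$ was obtained from $f^{-1}(1)\to X$. By smooth base change, its restriction to $\widetilde X$ is $\pi^*(\Mc,F)$. We claim that
$$H^j\bigl(\PP^N,\Om_{\PP^N}^s\otimes\Gr^F_i\Nc\otimes\OO(l)\bigr)=0\q(j>0,\ l\ges0,\ i,s\in\Z).\leqno(2.2.2)$$
This is a twisted form of \cite[Proposition~2.2]{DS1} (see also \cite{MP1}); we recall the argument. By the Euler sequence, $\Om_{\PP^N}^s$ has a finite left resolution by sums of sheaves $\om_{\PP^N}(l')$ with $l'\ges0$. For a given $i$ it therefore suffices to treat $s=N$. Argue by induction on $i$, starting from $F_{-1}\Nc=0$. All terms of the complex $\Gr_F^{N-i}\DR(\Nc)\otimes\OO(l)$ except the last have no higher cohomology, by the inductive hypothesis. So for $j>0$ the group $H^j$ of the last term injects into $\HH^{N+j}$ of the complex. For $l>0$ the latter is zero by the Kodaira--Saito vanishing theorem \cite[Proposition~2.33]{Sa1}. For $l=0$ it is zero by strictness, since $\widetilde U'$ is affine. This proves (2.2.2).
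\sk
By (2.2.1), a class in $F^pH_k$ corresponds to a class in $F^{N-q}\HH^N(\PP^N,\DR(\Nc))$. By (2.2.2), the latter is represented by a global section of $\om_{\PP^N}\otimes F_q\Nc$. Restricting it, we get a representative in
$$\Gamma\bigl(\widetilde X,\om_{\widetilde X}\otimes\pi^*F_q\Mc\bigr).$$
This space is the direct sum of its weight spaces for $T$. The connected group $T$ acts trivially on $H^N(\widetilde U')$, so the invariant component represents the same class. Contraction identifies the invariant sections with $\Gamma(X,\om_X\otimes F_q\Mc)=R_k(\Fc_\al)$. This proves Theorem~6. \qed
\sk
Together with (1.2.1) and (1.2.3), the theorem gives, for arbitrary singularities,
$$F^pH_k=R_k(\Fc_\al)/\bigl(R_k(\Fc_\al)\cap B_k\bigr).$$
\ms\nin
{\bf 2.3.~Proposition.} {\it Assume {\rm(WH)} and $({\rm G}_k)$, and set
$$W_k:=R_k(\Ic'_\al)\big/\df\wedge E_{k-d}(\Ic_{\al-1}).$$
There is an injective linear map $\Phi:W_k\to\Gr_F^pH_k$ with the following properties.
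\sk\nin
{\rm(a)} Its image contains $[g/f^\al]$ for every $g\in R_k(\Fc_\al)$.
\sk\nin
{\rm(b)} It is surjective if $E_{k-d}\to\Gamma(X,\Ec_{k-d}/\Ic_{\al-1}\Ec_{k-d})$ is surjective.
\sk\nin
{\rm(c)} If it is surjective, then $R_k(\Ic_\al)=R_k(\Ic'_\al)+\df\wedge E_{k-d}$.
\sk\nin
{\rm(d)} If $Y$ is nodal and $g\in R_k(\Ic^3)$, then $\Phi(g)=[g/f^\al]$.}
\ms\nin
{\it Proof.} For $\al\les1$ both spaces equal $R_k(\Ic_\al)$, and we take the identity. Assume $\al>1$. Apply (2.1.2) to $k$ and $k-d$, and use (1.1.3). This gives
$$\Gr_F^pH_k=R_k(\Ic_\al)\big/\bigl\{\df\wedge\eta\bigm|\eta\in E_{k-d},\ \ddd\eta\in R_{k-d}(\Ic_{\al-1})\bigr\}.\leqno(2.3.1)$$
Write $[g]$ for the class of $g$ in this quotient. The map $g\mapsto[g]$ need not vanish on the denominator of $W_k$, so we correct it by local terms. (For nodal $Y\subset\PP^n$, compare \cite[Section~4]{DSW}.)
\sk
Let $g\in R_k(\Ic'_\al)$. At each $y\in\Sg Y$, choose $\eta_y\in\Ic_{\al-1}\Ec$ with $g-\df\wedge\eta_y\in\Om^{\ges\al}$. By Lemma~(1.4)(ii), the class $\delta_y(g)$ of $\ddd\eta_y$ in $\Om/\Ic_{\al-1}\Om$ does not depend on this choice. By (2.1.1) for $k-d$, some $g'\in R_{k-d}$ represents $\delta_y(g)$ for all $y$. Define
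$$\Phi(g):=[\,g-fg'/(\al-1)\,].$$
This is independent of $g'$, by (1.1.3) and (2.3.1). The same two formulas show that $\Phi(g)=0$ if and only if $g=\df\wedge\eta$ for some $\eta\in E_{k-d}$ such that $\ddd\eta$ represents $\delta_y(g)$ for all $y$. By Lemma~(1.4)(ii) applied to $\eta-\eta_y$, the last condition means that $\eta\in E_{k-d}(\Ic_{\al-1})$. So $\Phi$ is well defined and injective on $W_k$.
\sk
Property (c) holds because $\Phi(g)$ is congruent to $g$ modulo $\df\wedge E_{k-d}$. In (d) we can take $\eta_y=(0,u)$ with $u\in\mm^2\Om_{X,y}^{n-1}$, and then $\delta_y(g)=0$.
\sk
For (a) and (b), let $g\in R_k(\Ic_\al)$. Suppose that there are $\eta\in E_{k-d}$ and germs $\zeta_y\in\Ec$ with
$$g-\df\wedge\zeta_y\in\Om^{\ges\al},\q\ddd\zeta_y\in\Ic_{\al-1}\Om,\q\zeta_y-\eta\in\Ic_{\al-1}\Ec\leqno(2.3.2)$$
for all $y$. Then $g-\df\wedge\eta\in R_k(\Ic'_\al)$, and its local terms $\delta_y$ are represented by $-\ddd\eta$. Hence
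$$\Phi(g-\df\wedge\eta)=\bigl[\,g-\df\wedge\bigl(\eta-\iota_\xi\ddd\eta/(\al-1)\bigr)\bigr]=[g].$$
It remains to arrange (2.3.2). In case (b), Lemma~(1.4)(i) provides closed germs $\zeta_y$, and the hypothesis provides $\eta$. In case (a), formula (1.3.1) allows us to take
$$\zeta_y=\bigl(v_y+\ddd u_y,\,(1-\al)u_y\bigr),$$
where $v_y$ and $u_y$ have coefficients in $\Fc_{\al-1}\subset\Ic_{\al-1}$. Then $\ddd\zeta_y=(\al-1)v_y$. By (2.1.1) there is $g''\in R_{k-d}$ congruent to $v_y+\ddd u_y$ modulo $\Ic_{\al-1}\Om$ for all $y$, and $\eta=\iota_\xi g''$ satisfies (2.3.2). \qed
\ms\nin
{\bf 2.4.~Proofs of Theorems~3 and 1.} Let $X$ be toric. By Theorem~6 and Proposition~(2.3)(a), the map $\Phi$ is bijective. It remains to identify the denominator of $W_k$.
\sk
For $k>d$, tensor (1.5.1) with $\Ic_{\al-1}\om_X\otimes A^{k-d}$. This sheaf has no $H^1$ by Theorem~5, so the sequence stays exact on global sections. Therefore
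$$\df\wedge E_{k-d}(\Ic_{\al-1})=(I_{\al-1}J)_{kA+K_X}.$$
In the same way $\df\wedge E_{k-d}=J_{kA+K_X}$. For $k\les d$ we have $J_{kA+K_X}=0$, since $K_X+D_i+(k-d)A$ is not effective. This proves Theorem~3. Theorem~1 follows by (1.3.2) and (1.6.1). \qed
\sk
We record two consequences for toric $X$ and nodal $Y$. If $a=\lceil\al-n/2\rceil\ges2$, then
$$I=J+I^{(2)},\q I^{(2)}=IJ+I^{(a)}\q\hbox{in degree }\,kA+K_X.\leqno(2.4.1)$$
The first equality is Proposition~(2.3)(c). The second is trivial for $a=2$. For $a\ges3$, Theorem~6, (1.3.2) and Proposition~(2.3)(d) show that $R_k(\Ic^a)$ maps onto $\Gr_F^pH_k$ under $\Phi$, hence onto $W_k$.
\sk
Thus for $a=a(b)\ges2$ the natural map
$$\bigl(I^{(a)}/I^{(a-1)}J\bigr)_{b,\kappa}\longrightarrow\bigl(I^{(2)}/IJ\bigr)_{b,\kappa}\cong G_b\leqno(2.4.2)$$
is surjective, and (W) is equivalent to its injectivity.
\ms
We say that a line bundle {\it separates the nodes} if its global sections take arbitrary values at the nodes. The next lemma develops the argument of \cite[Lemma~2.6]{DSW}.
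\ms\nin
{\bf 2.5.~Lemma.} {\it Let $Y$ be nodal, $k>d$, and $c\ges1$. Let $L$ be a line bundle such that the global sections of $\Tc\otimes L$ generate it at each node. Assume that $\om_X\otimes A^{k-cd}\otimes L^{-c}$ separates the nodes.
\sk\nin
{\rm(i)} The map $E_{k-d}(\Ic^{c-1})\to\Gamma(X,\Ic^{c-1}\Ec_{k-d}/\Ic^c\Ec_{k-d})$ is surjective.
\sk\nin
{\rm(ii)} If $c\ges2$, the natural map $W_k^{(c+1)}\to W_k^{(c)}$ is bijective.}
\ms\nin
{\it Proof.} For $\theta\in\Gamma(X,\Tc\otimes L)$, the sections $\theta f$ generate the maximal ideal at each node. For $0\les i\les c$, consider the products
$$s\cdot(\theta_1f)\cdots(\theta_{c-i}f)\cdot\theta_{c-i+1}\wedge\dots\wedge\theta_c,$$
where the $\theta_j$ are sections of $\Tc\otimes L$, and $s$ is a section of $\om_X\otimes A^{k-cd}\otimes L^{-c}$ vanishing at all the nodes but one. They show that
$$\Gamma\bigl(X,\Ic^{c-i}\textstyle\bigwedge^i\Tc\otimes\om_X\otimes A^{k-id}\bigr)\leqno(2.5.1)$$
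realizes arbitrary terms of order $c-i$ at all the nodes simultaneously. The case $i=1$ is (i). It also gives the surjectivity in (ii), since $\df\wedge\mm^{c-1}\Ec=\mm^c\Om$.
\sk
For the injectivity, let $\eta\in E_{k-d}(\Ic^{c-1})$ with $\df\wedge\eta\in R_k(\Ic^{c+1})$. At a node, the term of order $c-1$ of $\eta$ is a cycle in the Koszul complex of $(0,z_1,\dots,z_n)$ over $\C[z_1,\dots,z_n]$. This complex has homology only in polynomial degree 0, and $c-1>0$. So the cycle is a boundary. By the case $i=2$ of (2.5.1), there is a global $(n-1)$-form $\zeta$ with $\eta-\df\wedge\zeta\in E_{k-d}(\Ic^c)$. Subtracting $\df\wedge\zeta$ does not change $\df\wedge\eta$. \qed
\ms\nin
{\bf 2.6.~Proof of Theorem~2 in case (ii).} Let $k=b+r$ and $a=a(b)$. By Theorem~1 we may assume $a\ges3$. At each node of $Y$, the hypothesis gives an index $i$ with $y_i\ne0$ and $d_i$ maximal. Choose $j$ with $x_j\ne0$ there. The vector fields $x_j\dd_{x_l}$ and $y_ix_j^{d_i-d_l}\dd_{y_l}$ have degree zero and generate $\Tc$ at this node. So we can take $L=\OO_X$ in Lemma~(2.5). For $c\les a-1$ we have $k-c>n/2$, so $\om_X\otimes A^{k-c}$ separates the nodes by (2.1.1). Hence $W_k^{(a)}\cong W_k^{(2)}\cong G_b$.
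\sk
The case $i=0$ of (2.5.1), with $k$ replaced by $k-1$, shows that $R_{k-1}$ realizes arbitrary terms of each order $c\les a-2$ at the nodes. Thus $H^1(X,\Ic^{a-1}\om_X\otimes A^{k-1})=0$. As in (2.4), the sequence (1.5.1) now identifies $W_k^{(a)}$ with the right-hand side of (W). This proves case (ii), which contains the case $r=1$. \qed
\ms\nin
{\bf 2.7.~Proof of Theorem~2 for $r=2$.} Assume $d_1\les d_2$. Replacing $f_2$ by $f_2+uf_1$, with $u$ a form of degree $d_2-d_1$, amounts to a graded automorphism of $S$. Taking $u$ general, we may assume that $\ddd f_2\ne0$ at every node of $Z$. Then at every node of $Y$ we have $y_1\ne0$, and $f_2$ has order exactly 1. All elements below are homogeneous.
\sk
Let $\Lambda$ be the monoid generated by $\deg x_0$ and $\deg y_1$. It contains $\deg f=(1,0)$. Define $b_c$ by $a(b_c)=c$, and say that a degree has {\it level} $c$ if it lies in $(b_c,\kappa)+\Lambda$. A degree of level $c$ also has level $c-1$. Every degree of level 1 separates the nodes. Indeed, this holds for $(b_1,\kappa)$ by (2.1.1), and we can multiply by $y_1$ or by a general linear form in the $x_j$.
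\ms\nin
{\it Step 1. In every degree of level $c\ges2$ we have}
$$I=J+I^{(c)},\q fS\subset IJ+I^{(c)}.\leqno(2.7.1)$$
In degree $(b_c,\kappa)$ this follows from (2.4.1), since $f\in I^{(2)}$. Let $z$ be $y_1$ or a general linear form in the $x_j$, and put $\chi=\deg z$. Let $\gamma=(b,j)$ have level 2. Since $b_2\ges e/2+1$ and $d_1\ges2$, we have $bd_1+j\ges0$. Inspection of monomials then gives $S_{\gamma+\chi}=S_\chi S_\gamma$. The degree $\gamma-\chi$ has level 1, so $S_\gamma=I_\gamma+zS_{\gamma-\chi}$. Thus $S_{\gamma+\chi}=S_\chi I_\gamma+zS_\gamma$. As $z$ vanishes at no node, it follows that $I_{\gamma+\chi}=S_\chi I_\gamma$. This propagates the first assertion to all degrees of level $c$.
\sk
For the second assertion, an element of level $c-1$ lies in $I+z'S_{b_{c-1},\kappa}$, where $z'$ is a product of elements $z$ as above. It remains to note that $fI\subset IJ$, and to use the assertion in degree $(b_c,\kappa)$.
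\ms
Let $\overline I{}^{(c)}$ be the ideal of elements lying in $\mm^c+(f_2)$ at each node, so that $\overline I{}^{(1)}=I$. Let $\Theta$ be the free $S$-module on $\dd_{x_0},\dots,\dd_{x_{e+2}},\dd_{y_1}$. Then $J=\Theta f+(f_2)$. At a node, $\OO_X/(f_2)$ is regular of dimension $e+2$. Its maximal ideal $\overline\mm$ is generated by the $e+4$ elements $\dd_{x_j}f$, $\dd_{y_1}f$.
\ms\nin
{\it Step 2. Let $\theta\in I\Theta$, and assume that $\theta f$ has level $c\ges2$ and lies in $\overline I{}^{(c)}$. Then $\theta f=\theta'f$ for some $\theta'\in\overline I{}^{(c-1)}\Theta$.}
\sk
Suppose $\theta\in\overline I{}^{(i)}\Theta$ with $1\les i\les c-2$. At each node, the class of $\theta$ modulo $\overline\mm^{\,i+1}$ is a cycle in the Koszul complex of the linear parts of the $e+4$ generators above. These linear parts span $\overline\mm/\overline\mm^{\,2}$, and $i>0$. So this class is the boundary of a bivector with coefficients in $\overline\mm^{\,i-1}/\overline\mm^{\,i}$.
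\sk
The coefficients of an element of $\bigwedge^2\Theta$ of the required degree have level $c-2$, hence level $i$. In such degrees we can realize arbitrary elements of $\overline\mm^{\,i-1}/\overline\mm^{\,i}$ at all the nodes simultaneously. For this, multiply elements of level 1 by products of $i-1$ of the elements $x_l\dd_{x_j}f$ and $y_1\dd_{y_1}f$, which have degree $(1,0)$. Subtracting from $\theta$ the Koszul boundary of the resulting bivector, we get $\theta\in\overline I{}^{(i+1)}\Theta$ without changing $\theta f$. Step~2 follows by iteration.
\ms\nin
{\it Step 3. In every degree of level $c\ges1$ we have $\overline I{}^{(c)}=I^{(c)}+(f_2)$.}
\sk
We use induction on $c$, the case $c=1$ being trivial. Let $c\ges2$ and $g\in\overline I{}^{(c)}$, and calculate modulo $I^{(c)}+(f_2)$. By (2.7.1), $g\equiv\theta f$ with $\theta\in\Theta$. At each node, the value of $\theta$ lies in the kernel of the surjection $\C^{e+4}\to\overline\mm/\overline\mm^{\,2}$. This kernel has dimension 2. It is spanned by $\sum_jx_j\dd_{x_j}$ and $y_1\dd_{y_1}$, since these send $f$ to $d_1f$ and $f$ modulo $f_2$. Degrees of level $c-1$ separate the nodes. So we can subtract multiples of these two fields from $\theta$ and obtain
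$$g\equiv vf+\theta_1f\q(v\in S,\ \theta_1\in I\Theta).$$
By the second part of (2.7.1), $g\equiv\theta_2f$ with $\theta_2\in I\Theta$. By Step~2 we may take $\theta_2\in\overline I{}^{(c-1)}\Theta$. Its coefficients have level $c-1$, so they lie in $I^{(c-1)}+(f_2)$ by the inductive hypothesis. Hence $g\equiv0$.
\ms
Now let $a=a(b)\ges2$ and $g\in(I^{(a)}\cap IJ)_{b,\kappa}$. Modulo $f_2$ we have $g\equiv\theta f$ with $\theta\in I\Theta$. Steps~2 and 3 give $g=g'+uf_2$ with $g'\in I^{(a-1)}J$. Then $uf_2\in I^{(a)}$. Since $f_2$ has order 1 at each node, $u\in I^{(a-1)}$. As $f_2\in J$, we get $g\in I^{(a-1)}J$. So (2.4.2) is injective. \qed
\ms\nin
{\bf 2.8.~Proof of the last assertion of Theorem~2.} Let $r\ges3$. Choose a smooth complete intersection $V\subset\PP^{e+r}$ of $r-3$ quadrics $f_4,\dots,f_r$ containing a linear space $\PP^7$. For $r=3$ take $e=4$ and $V=\PP^7$. For $r>3$ take $e\ges11$ and general quadrics through $\PP^7$; their Jacobian matrix along $\PP^7$ drops rank in codimension $e-3>7$, so $V$ is smooth. Let $b$ satisfy $a(b)=3$. Choose $s\ges2$ so large that
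$$\nu:=2s(b+1)+2(r-3)-e-r-1\q\hbox{satisfies}\q0\les\nu\les s^2-2.$$
For $r=3$ we have $b=4$, and we can take $s=10$ and $\nu=92$.
\sk
Write the coordinates of $\PP^7$ as $(x_0,x_1;z;z')$, with $z=(z_0,z_1,z_2)$ and $z'=(z'_0,z'_1,z'_2)$. Let $\ell$ be the line $z=z'=0$. The $s^2$ points
$$\gamma=(1,\gamma_1,\gamma_2)=(1,\,i+sj,\,j)\q(0\les i,j<s)$$
form the transversal intersection of two plane curves $\phi_1=\phi_2=0$ of degree $s$, each a union of lines. The numbers $\gamma_1$ are distinct. Hence the planes
$$\Pi_\gamma:=\bigl\{(\lambda,\lambda\gamma_1;\lambda'\gamma;\lambda''\gamma)\bigm|(\lambda:\lambda':\lambda'')\in\PP^2\bigr\}$$
are pairwise disjoint, and each meets $\ell$ in one point $p_\gamma$. Let $\Pi$ be their union. Let $\mathfrak a$ be the ideal generated by the linear equations of $\PP^7$, the minors $z_iz'_j-z_jz'_i$, and
$$x_0z_1-x_1z_0,\q x_0z'_1-x_1z'_0,\q\phi_i(z),\q\phi_i(z')\q(i=1,2).$$
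It is generated in degrees at most $s$. Its zero set is $\Pi\cup\ell$, and it defines $\Pi$ with its reduced structure outside $\ell$.
\sk
Let $f_1$ be a general element of $(\mathfrak a^2)_{2s}$. By Bertini's theorem, $V\cap\{f_1=0\}$ is smooth outside $\Pi\cup\ell$. At a general point of each $\Pi_\gamma$ its transversal singularity is a node, since $(\mathfrak a^2)_{2s}$ generates the symmetric square of the conormal space there. Let $f_2,f_3$ be general forms of degree $l\gg0$. They have no common zero on $\ell$, and $f_3(p_\gamma)\ne0$. The complete intersection $Z=\{f_1=\dots=f_r=0\}$ is nodal, with nodes $\Pi\cap\{f_2=f_3=0\}$. The corresponding nodes of $Y$ have $y=(1,0,\dots,0)$.
\sk
The subscheme of $\PP^{e+r}$ defined by the cube of the ideal sheaf of $\Pi$ has $s^2$ connected components. Let $w$ be the section of $\OO(\nu)$ on it which is $x_0^\nu$ on one component and 0 on the others. Since $l\gg0$, there are forms $u,v$ of degree $\nu+l$ which restrict to $f_3w$ and $-f_2w$. Set
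$$g:=y_1^b(f_2u+f_3v)\in S_{b,\kappa}.$$
Then $g\in I^{(3)}$. Moreover $g\in IJ$, since $f_2,f_3\in J$ and $u,v$ vanish at the nodes.
\sk
Suppose $g\in I^{(2)}J$. Set $y=(1,0,\dots,0)$ and restrict to $\ell$. All generators of $J$ other than $f_2,f_3$ become zero, so
$$f_2u+f_3v=f_2u'+f_3v'\q\hbox{on }\,\ell,$$
where $u',v'$ are forms of degree $\nu+l$ vanishing to order at least 2 at the nodes of $Z$. On each plane $\Pi_\gamma$, these nodes are the $l^2$ base points of the pencil spanned by $f_2,f_3$. Since $2l^2>l(\nu+l)$, B\'ezout's theorem shows that $u'$ vanishes on a general member of the pencil, hence on $\Pi_\gamma$.
\sk
On $\ell$ the forms $f_2,f_3$ are coprime. So $u-u'=f_3w'$ on $\ell$ for a binary form $w'$ of degree $\nu$, and $w'(p_\gamma)=w(p_\gamma)$ for all $\gamma$. Thus $w'$ is nonzero and has $s^2-1>\nu$ zeros, a contradiction. Hence the surjection (2.4.2) is not injective, and Theorem~2 is proved. \qed
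\sk
In this example $H^1(X,\om_X\otimes F_q\Mc)\ne0$ for $q=b+r-1$. Indeed, $\Fc_{q+1}\subset\Ic^3$, and $l^2$ triple points cannot impose independent conditions on plane curves of degree $\nu+2l$ when $l\gg0$.
\ms\nin
{\bf 2.9.~Proof of Theorem~4.} The variety $X$ does not depend on $l$. Let $L$ be the pull-back to $X$ of a fixed power of $\OO_V(1)$, chosen so that $L$ and $T_X\otimes L$ are globally generated and $H^1(X,L)=0$. By (1.1.1), $\Tc\otimes L$ is globally generated for every $l$. By Bott vanishing on the fibers of $X\to V$ and Serre vanishing on $V$, there is $l_0$ such that for $l\ges l_0$ the sheaves
$$\Om_X^j\otimes A^i,\q\Om_X^j\otimes A^i\otimes L^{-n}\q(j\ges0,\ 1\les i\les n+1)\leqno(2.9.1)$$
have no higher cohomology. We also require that $A$ and $A\otimes L^{-4n}$ be very ample for $l\ges l_0$. Set $m=[n/2]$. We claim that
$$\om_X\otimes A^{m+1}\otimes L^{-n}\q\hbox{separates the nodes.}\leqno(2.9.2)$$
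This is a variant of the vanishing theorem of \cite{MP1}; we give a proof.
\sk
Choose a smooth divisor $\Delta\in|A\otimes L^{-4n}|$ which avoids the nodes and is transversal to $Y$. Let $z$ be a local equation of $\Delta$. The line bundle $A_0:=A\otimes L^{-n}$ satisfies $A_0^4\cong\OO_X(3Y+\Delta)$. This defines a cyclic covering of degree 4 of the affine variety $U\setminus\Delta$. As in (1.2) we get a filtered $\Dc_X$-module $A_0(*(Y+\Delta))$, in which a local generator of $A_0$ is identified with $h^{-3/4}z^{-1/4}$. For its de Rham complex we have $\HH^{n+1}(X,F^{n-m})=0$. Consider the subcomplex $K$ of the de Rham complex with terms
$$K^{n-m+i}=\Om_X^{n-m+i}(\log\Delta)(-\Delta)\otimes A_0(iY)\q(0\les i\les m).$$
Let $K'$ be the kernel of the morphism $K\to\bigoplus_{y\in\Sg Y}\C[-n]$ which evaluates the last term at the nodes.
\sk
At a node, (1.3) gives $\Fc_{i+3/4}=\OO_{X,y}$ for $i<m$, and $\Fc_{m+3/4}=\mm$. So $K'=F^{n-m}$ outside $\Delta$. Near $\Delta$ the divisor $Y+\Delta$ has normal crossings, and the Hodge filtration is the filtration by the sum of the pole orders \cite{MP1}. There $K'\subset F^{n-m}$ is a quasi-isomorphism. Indeed, by separation of variables this reduces to the quasi-isomorphisms in one variable
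$$\bigl[\OO z^{3/4}\to\OO z^{-1/4}\ddd z\bigr]\hookrightarrow\bigl[\OO z^{-1/4-i}\to\OO z^{-5/4-i}\ddd z\bigr]\q(i\ges0).$$
Hence $\HH^{n+1}(X,K')=0$, and $\HH^n(X,K)\to\bigoplus_y\C$ is surjective.
\sk
The evaluation morphism factors through the complex $\overline K$ with terms
$$\begin{aligned}\overline K{}^{n-m}&=\Om_X^{n-m}\otimes A_0,\\
\overline K{}^{n-m+i}&=\Om_X^{n-m+i}\otimes\bigl(A_0(iY)/A_0((i-1)Y)\bigr)\q(1\les i\les m),\end{aligned}$$
and with differential $-(i+\frac34)\frac{\ddd h}{h}\wedge$ on $\overline K{}^{n-m+i}$. The natural map $K\to\overline K$ commutes with the differentials, because $\frac{\ddd z}{z}\wedge u$ is regular for $u\in\Om_X^j(\log\Delta)(-\Delta)$. By (2.9.1), the terms of $\overline K$ have no higher cohomology, and $\Gamma(X,\om_X\otimes A_0(mY))$ maps onto $\HH^n(X,\overline K)$. This proves (2.9.2).
\sk
Now let $k=q+1\les n+1$ and $a=q-m+1$. Condition $({\rm G}_k)$ holds by (2.9.1). If $a\les1$, then $\Ic_{\al-1}=\OO_X$ and $W_k=W_k^{(a)}$, so Proposition~(2.3)(b) gives the assertion. Let $a\ges2$. Since $A$ and $L$ are globally generated, (2.9.2) shows that the hypotheses of Lemma~(2.5) hold for $1\les c\les a-1$. The case $c=1$ and Proposition~(2.3)(b) give $W_k^{(2)}\cong\Gr_F^{n-q}H^n(U,\C)$. The other cases give $W_k^{(a)}\cong W_k^{(2)}$. We conclude by (1.6). \qed
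\ms\nin
{\bf 2.10.~Example.} Let $X=\{x_0^4+x_1^4+x_2^4+x_3^4=0\}\subset\PP^3$, with homogeneous coordinate ring $R$. Take
$$A=\OO_X(1),\q f=x_0^d+2x_1^d,\q k=2d,$$
with $d\ges3$ so large that $({\rm G}_k)$ holds. The curve $Y$ is a union of $d$ smooth plane sections. It is singular only at the four points $x_0=x_1=0$. There $x_0,x_1$ are local coordinates, and (WH) holds with weights $1/d$. We have $\Jc=(x_0^{d-1},x_1^{d-1})$, $\Ic_1=\mm^{d-2}$, and $\Ic'_2=\mm^{2d-3}$. We show that
$$\dim W_{2d}<\dim\Gr_F^1H^2(U,\C).$$
\sk
Since $\om_X$ is trivial, $E_d$ is the space of derivations of degree $d$ of $R$. The element $g=x_0^{2d-4}x_2^2x_3^2$ lies in $R_{2d}(\Ic_2)$. Suppose that $\Phi$ is surjective. By Proposition~(2.3)(c), there is a derivation $\sum_iu_i\dd_{x_i}$ of $R$ such that
$$g-x_0^{d-1}u_0-2x_1^{d-1}u_1\in\mm^{2d-3}$$
at the four points. The elements $x_0^{d-1},x_1^{d-1}$ have no syzygy of degree less than $d-1$. Hence $u_0-x_0^{d-3}x_2^2x_3^2$ and $u_1$ lie in $\mm^{d-2}$ at these points. They then lie in $(x_0,x_1)^{d-2}R$, because $R$ is Cohen--Macaulay and $x_0,x_1$ is a regular sequence. The relation $\sum_iu_ix_i^3=0$ in $R$ now gives
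$$x_0^dx_2^2x_3^2\in(x_0,x_1)^{d+1}\q\hbox{in}\q\C[x_0,\dots,x_3]/(x_2^3,\,x_3^3,\,x_0^4+x_1^4).$$
This is false, since the ring is graded by the degree in $x_0,x_1$ and the element is nonzero. So the injective map $\Phi$ is not surjective. By Proposition~(2.3)(a), the conclusion of Theorem~6 fails here as well. Thus the toric hypothesis in Theorems~3 and 6 cannot be replaced by a lower bound on $d$.

\end{document}
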